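# Radford's formula without duals: braided Hopf algebras with integrals of any degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bespalov, Kerler, Lyubashenko and Turaev proved Radford's $S^4$ formula for Hopf algebras with invertible antipode in rigid braided categories with split idempotents. We prove it in an arbitrary braided monoidal category, assuming only a universal integral. In the abelian case the integral may have any cohomological degree. We then verify this hypothesis for three classes of Hopf algebras that need not be dualizable. In particular, a Hopf algebra with a nonzero integral on it, in the ind-completion of any braided tensor category, has an invertible object of integrals and an invertible antipode, and satisfies Radford's formula.

## 1. Introduction

### Previous results

Radford [R1] proved the $S^4$ formula for finite-dimensional Hopf algebras. It has been extended in three separate directions.

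1. **Braided and dualizable.** [BKLT, Theorem 3.6] treats rigid braided categories with split idempotents. Takeuchi [T] showed that a dualizable Hopf algebra in a braided category with equalizers has invertible antipode. For finitely generated projective Hopf algebras over a commutative ring, see also [KS].

2. **Infinite-dimensional, with an integral on $H$.** Over a field, the integral is unique [Su], the antipode is bijective [R2], and the formula holds [BBT, DVW]. Shibata and Shimizu [SS], extending [ENO], prove an analogue for tensor categories with enough injectives. Integrals on infinite-dimensional Yetter–Drinfeld Hopf algebras are studied in [GZ].

3. **Homological.** Using the homological integrals of [LWZ], Brown and Zhang [BZ] proved the formula up to an inner automorphism for noetherian AS-Gorenstein Hopf algebras over a field. Wu and Zhu [WZ] recently obtained the exact formula, with a group-like element. They treat AS-Gorenstein Hopf algebras of dimension $d$ over a field whose trivial module is of type $\mathrm{FP}_d$ or whose coradical is coreflexive. For bijectivity of the antipode of noetherian Yetter–Drinfeld Hopf algebras, see [CDX].

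### Notation

Let $\mathcal C$ be a strict braided monoidal category with braiding $\Psi$. An object also denotes its identity morphism, and juxtaposition denotes composition. Put $D_{X,Y}=\Psi_{Y,X}\Psi_{X,Y}$.

Let $(H,m,\eta,\Delta,\varepsilon,S)$ be a Hopf algebra in $\mathcal C$. **The antipode is not assumed invertible.** We use the standard identities
$$Sm=m\Psi(S\otimes S),\qquad \Delta S=\Psi(S\otimes S)\Delta .$$
An object $Z$ *centralizes* $H$ if $D_{H,Z}=\mathrm{id}$.

For an invertible object $K$, define $\Omega^K_X$ by $D_{X,K}=\Omega^K_X\otimes K$. For a group-like $a:\mathbf 1\to H$, let $\ell_a,r_a$ be left and right multiplication by $a$, and let $\mathrm{ad}_a=\ell_ar_a^{-1}$. For a character $\alpha:H\to\mathbf 1$, let $\mathrm{ad}^\alpha=(\alpha\otimes H\otimes\alpha S)(\Delta\otimes H)\Delta$. Put
$$\Phi=(\mathrm{ad}^\alpha)^{-1}\,\mathrm{ad}_a^{-1}\,\Omega^K_H .$$
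The three factors are commuting Hopf algebra automorphisms.

A dualizable object $P$ has a natural automorphism $u_P$, called $u^0_{-2}$ in [BKLT] and recalled in §5. In a ribbon category with twist $\theta$, it is $\theta_P^{-2}$.

A *braided tensor category* $\mathcal T$ is a locally finite, abelian, rigid braided category over a field $k$, with $\mathrm{End}(\mathbf 1)=k$. The automorphism $u$ extends to $\mathrm{Ind}\,\mathcal T$.

### Results

Fix $d\ge0$. If $d=0$, then $\mathcal C$ is arbitrary and $\mathrm{Ext}^0=\mathrm{Hom}$. If $d>0$, assume that $\mathcal C$ is abelian and $\otimes$ is exact in each variable. Write $\mathrm{Ext}^d_H$ for Yoneda Ext of left $H$-modules. Objects of $\mathcal C$ are regarded as trivial modules, and $H\otimes Y$ as a free module.

**Definition.** A *universal integral of degree $d$ in $H$* is a class $\Lambda\in\mathrm{Ext}^d_H(K,H)$, with $K$ invertible, such that
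$$\mathcal C(X,K\otimes Y)\to\mathrm{Ext}^d_H(X,H\otimes Y),\qquad f\mapsto(\Lambda\otimes Y)f,$$
is bijective for all $X,Y$. Equivalently, $f\mapsto\Lambda\otimes f$ is always a bijection $\mathcal C(X,Y)\to\mathrm{Ext}^d_H(K\otimes X,H\otimes Y)$.

**Theorem A.** *A universal integral $\Lambda$ of any degree determines a group-like $a$ and a character $\alpha$, with $m(\Lambda\otimes H)=\Lambda\otimes\alpha$, such that*
$$(S^4\otimes W)\,D_{H,W}\,s=(\Phi\otimes W)\,s \tag{A}$$
*for every $s:Z\to H\otimes W$ with $Z$ centralizing $H$. In particular:*

1. *If $D_{H,H}=\mathrm{id}$, then $S^4=\Phi$.*
2. *If $H$ is dualizable, or $\mathcal C=\mathrm{Ind}\,\mathcal T$, then $S^4u_H=\Phi$.*

*In both cases $S$ is invertible.*

Integrals *on* $H$ are integrals in $H$ for the opposite category. Given a universal integral on $H$, Theorem A therefore yields
$$p\,D_{H,W}(S^4\otimes W)=p\,(\Phi\otimes W) \tag{A$'$}$$
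for every $p:H\otimes W\to Z$ with $Z$ centralizing $H$.

The next three theorems supply universal integrals. Recall that $t:X\to H$ is a *left integral in $H$* if $m(H\otimes t)=\varepsilon\otimes t$. Dually, $\lambda:H\to X$ is a *left integral on $H$* if $(H\otimes\lambda)\Delta=\eta\otimes\lambda$. Right integrals are defined symmetrically.

**Theorem B.** *Let $\mathcal C$ be arbitrary. Suppose that a left integral $\Lambda:K\to H$ and a right integral $\Gamma:K'\to H$ are split monomorphisms, with $K,K'$ invertible. Then $\Lambda$ is universal.*

**Theorem C.** *Let $\mathcal C=\mathrm{Ind}\,\mathcal T$, and let $\lambda$ be any nonzero left integral on $H$, with image $K$. Then $K$ is invertible, $\lambda:H\to K$ is universal, $S$ is invertible, and $S^4u_H=\Phi$.*

For $\mathcal C=\mathrm{Ind}\,\mathcal T$, let $\mathrm{Inv}(M)\in\mathcal C$ be the largest trivial submodule of a module $M$. Let $\mathcal H^i$ be the right derived functors of $\mathrm{Inv}$.

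**Theorem D.** *Suppose that $\mathcal H^i(H)=0$ for $i<d$ and that $K=\mathcal H^d(H)$ is invertible. Suppose also that $\mathcal H^i$ preserves filtered colimits for $i\le d$. This holds if the modules $H\otimes P$, $P\in\mathcal T$, are noetherian. Then $H$ has a universal integral of degree $d$, $S$ is invertible, and $S^4u_H=\Phi$.*

**Corollary E.** *Let $H$ be a Hopf algebra over any commutative ring, not necessarily flat or finitely generated. Suppose it has a surjective left integral $\lambda:H\to K$ onto an invertible module. Then $\lambda$ is universal, $S$ is bijective, and $S^4=(\mathrm{ad}^\alpha)^{-1}\mathrm{ad}_a^{-1}$.*

### What is new

These results contain the formula of [BKLT], the formula of [BBT], and the $\mathrm{FP}_d$ case of [WZ]. To my knowledge, Theorem A is the first Radford formula for non-dualizable Hopf algebras in general braided categories, in degree zero or in positive degree. Theorems C and D need no fibre functor and no nonzero injective objects in $\mathcal T$. They therefore reach cases to which neither bosonization nor [SS] applies.

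For $d>0$, invertibility of $K$ remains a hypothesis, as it is in the AS-Gorenstein condition. We do not treat the coreflexive case of [WZ].

The proof of Theorem A constructs a rotation operator on Ext. It extends Radford's formula for the flip of $\Delta\Lambda$ [R3]. Sections 6 and 7 adapt Van Daele's uniqueness argument [VD] and Sweedler's use of Hopf modules [Sw].

## 2. Commuting actions

Morphisms $H\otimes V\to V$ form a monoid under
$$\varphi*\psi=\varphi(H\otimes\psi)(\Delta\otimes V),$$
with unit $\varepsilon\otimes V$. An action $\mu$ has inverse $\bar\mu=\mu(S\otimes V)$.

An ordered pair of actions $(\mu,\nu)$ *commutes* if
$$\nu(H\otimes\mu)=\mu(H\otimes\nu)(\Psi\otimes V).$$
An *$r$-fold module* is a module over the braided tensor power algebra $A_r=H^{\otimes r}$. Equivalently, it carries actions $\mu_1,\dots,\mu_r$ with $(\mu_i,\mu_j)$ commuting for $i<j$. Since $\Delta$ is an algebra map, replacing two adjacent actions by their $*$-product gives an $(r-1)$-fold module. Put
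$$\mathrm{Res}\,V=(V,\mu_1*\dots*\mu_r),\qquad \mu^\sigma=\mu(S^2\otimes V)D_{H,V}.$$

**Lemma 1.** *If $\mu$ is an action, so is $\mu^\sigma$. If $(\mu,\nu)$ commutes, then so does $(\nu,\mu^\sigma)$, and $(\mu*\nu)^\sigma=\mu^\sigma*\nu^\sigma$.*

*Proof.* Put $c=\Psi\otimes V$. We use the braid identities
$$D_{H,H\otimes V}=c(H\otimes D_{H,V})c,\qquad D_{H,H\otimes V}(H\otimes D_{H,V})=c^2D_{H\otimes H,V}.$$
The second equates two expressions for the full twist on three strands. With naturality it gives, for any two actions,
$$\mu^\sigma(H\otimes\nu^\sigma)=\mu(H\otimes\nu)\bigl(\Psi^2(S^2\otimes S^2)\otimes V\bigr)D_{H\otimes H,V}.$$

Take $\nu=\mu$ and use $m\Psi^2(S^2\otimes S^2)=S^2m$. The right side becomes $\mu^\sigma(m\otimes V)$. The unit axiom is clear, so $\mu^\sigma$ is an action.

Precompose instead with $\Delta\otimes V$ and use $\Psi^2(S^2\otimes S^2)\Delta=\Delta S^2$. This gives $\mu^\sigma*\nu^\sigma=(\mu*\nu)^\sigma$.

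Finally, if $(\mu,\nu)$ commutes, then
$$\begin{aligned}
\mu^\sigma(H\otimes\nu)&=\mu(H\otimes\nu)(S^2\otimes H\otimes V)\,c(H\otimes D_{H,V})c\\
&=\nu(H\otimes\mu)(H\otimes S^2\otimes V)(H\otimes D_{H,V})c=\nu(H\otimes\mu^\sigma)c.\qquad\square
\end{aligned}$$

For a 2-fold module $(V,\mu,\nu)$, we thus obtain a second $H$-module,
$$\mathrm{Rot}\,V=(V,\nu*\mu^\sigma).$$
The functors Res and Rot do not change underlying objects or morphisms.

**Lemma 2.** *Let $t:Z\to\mathrm{Res}\,V$ be $H$-linear, with $Z$ a trivial module. Then*
$$\nu(H\otimes t)=\mu(S\otimes t). \tag{1}$$
*If $Z$ centralizes $H$, then $t:Z\to\mathrm{Rot}\,V$ is also $H$-linear.*

*Proof.* Precomposing $\nu=\bar\mu*(\mu*\nu)$ with $H\otimes t$ gives (1). If $Z$ centralizes $H$, then $\mu^\sigma(H\otimes t)=\mu(S^2\otimes t)$. Commutation and (1) now give
$$\begin{aligned}
(\nu*\mu^\sigma)(H\otimes t)&=\nu(H\otimes\mu)\bigl((H\otimes S^2)\Delta\otimes t\bigr)\\
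&=\mu(H\otimes\nu)\bigl(\Psi(H\otimes S^2)\Delta\otimes t\bigr)\\
&=\mu\bigl(m\Psi(S\otimes S^2)\Delta\otimes t\bigr)\\
&=\mu\bigl(Sm(H\otimes S)\Delta\otimes t\bigr)=\varepsilon\otimes t.\qquad\square
\end{aligned}$$

A module $(V,\rho)$ is *free on* $j:U\to V$ if $\rho(H\otimes j)$ is invertible. For a module $(M,\rho)$ and an object $Y$, let $F(M,Y)$ be the 2-fold module $M\otimes H\otimes Y$ with
$$\mu=\rho\otimes H\otimes Y,\qquad \nu=(M\otimes m\otimes Y)(\Psi_{H,M}\otimes H\otimes Y).$$
In particular, $F(H,Y)$ is the free $A_2$-module $A_2\otimes Y$.

**Lemma 3.** *$\mathrm{Rot}\,F(M,Y)$ is free on $j=M\otimes\eta\otimes Y$.*

*Proof.* Put $\rho'=(\rho\otimes Y)^\sigma$. Then $\mu^\sigma(H\otimes j)=j\rho'$ and $\nu(H\otimes j)=\Psi_{H,M}\otimes Y$. Hence
$$(\nu*\mu^\sigma)(H\otimes j)=(\Psi_{H,M}\otimes Y)(H\otimes\rho')(\Delta\otimes M\otimes Y).$$
The composite of the last two factors has inverse $(H\otimes\overline{\rho'})(\Delta\otimes M\otimes Y)$. $\square$

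## 3. Rotation on Ext

Let $V$ be an $r$-fold module, $r\ge2$. A *presentation* of $\xi\in\mathrm{Ext}^d_H(Z,\mathrm{Res}\,V)$ is an expression $\xi=\mathrm{Res}(\zeta)\,t$, where $\zeta\in\mathrm{Ext}^d_{A_r}(Q,V)$ and $t:Z\to\mathrm{Res}\,Q$ is $H$-linear.

**Lemma 4.** *Every class has a presentation. If $r=2$ and $Z$ centralizes $H$, the rule $\tau(\mathrm{Res}(\zeta)t)=\mathrm{Rot}(\zeta)t$ defines a map*
$$\tau=\tau_{\mu,\nu}:\mathrm{Ext}^d_H(Z,\mathrm{Res}\,V)\to\mathrm{Ext}^d_H(Z,\mathrm{Rot}\,V).$$
*It has the following properties.*

- (a) *It is natural in $V$ and $Z$.*
- (b) *If $Z'$ centralizes $H$, then $\tau(\xi\otimes Z')=\tau(\xi)\otimes Z'$.*
- (c) *If $\mu$ is the trivial action, then $\tau=\mathrm{id}$.*
- (d) *For a 3-fold module, $\tau_{\mu_2,\,\mu_3*\mu_1^\sigma}\ \tau_{\mu_1,\,\mu_2*\mu_3}=\tau_{\mu_1*\mu_2,\,\mu_3}$.*

*Proof.* The rule makes sense by Lemma 2. If $d=0$, take $Q=V$ and $\zeta=\mathrm{id}$. Then $\tau$ does not change the underlying morphism, and all claims follow from Lemma 1.

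Let $d>0$, and let $\varphi:H\to A_{r-1}$ be the iterated coproduct. The morphism
$$(m_{A_{r-1}}\otimes H)\bigl(A_{r-1}\otimes(\varphi\otimes H)\Delta\bigr):A_{r-1}\otimes H\to A_r$$
is right $H$-linear, for the free action on the source and the diagonal action on the target. Its inverse is obtained by replacing $\varphi$ with $\varphi S$. Thus the left adjoint $A_r\otimes_H-$ of Res is exact.

An adjunction between exact functors induces isomorphisms on Yoneda Ext. Let $Q_0=A_r\otimes_HZ$, with unit $t_0:Z\to\mathrm{Res}\,Q_0$. Then $\xi=\mathrm{Res}(\zeta_0)t_0$ for a unique $\zeta_0$.

In any other presentation, $t=ft_0$ with $f$ an $A_r$-linear map. Uniqueness gives $\zeta f=\zeta_0$. For $r=2$ we get $\mathrm{Rot}(\zeta)t=\mathrm{Rot}(\zeta_0)t_0$, so $\tau$ is well defined.

Part (a) is immediate from the rule.

For (b), we have $D_{H,V\otimes Z'}=D_{H,V}\otimes Z'$. So Rot commutes with $-\otimes Z'$, and we may tensor a presentation with $Z'$.

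For (c), apply to $\xi$ the exact functor that adds a trivial first action. This gives a presentation with $t=\mathrm{id}$ and $\mathrm{Rot}(\zeta)=\xi$.

For (d), choose a presentation $(Q,t,\zeta)$ by 3-fold modules. The three pairs of actions in (d) define exact functors from 3-fold to 2-fold modules, by Lemma 1. Their values on $\zeta$, together with $t$, give the presentations needed to compute the three rotations. Each side is therefore $G(\zeta)t$, where $G$ equips a 3-fold module with the action
$$\mu_3*\mu_1^\sigma*\mu_2^\sigma=\mu_3*(\mu_1*\mu_2)^\sigma.\qquad\square$$

## 4. Proof of formula (A)

For a module $(V,\rho)$ and any morphism $w:X\to V$ of $\mathcal C$, put
$$\langle w\rangle=\rho(\Lambda\otimes w)\in\mathrm{Ext}^d_H(K\otimes X,V).$$
Universality gives the following.

**(U)** If $V$ is free on $j$, every class in $\mathrm{Ext}^d_H(K\otimes X,V)$ equals $\langle jf\rangle$ for a unique $f$.

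For a 2-fold module, we write $\langle w\rangle$ for the class in Res and $\langle w\rangle'$ for the class in Rot. Fix an inverse $L$ of $K$. Call $X$ *admissible* if $K\otimes X$ centralizes $H$. Equivalently, $X\cong L\otimes Z$ with $Z$ centralizing $H$.

**Step 1: the character.** There is a unique $\alpha:H\to\mathbf 1$ with $m(\Lambda\otimes H)=\Lambda\otimes\alpha$. Associativity and the unit axiom give $\Lambda\otimes\alpha m=\Lambda\otimes\alpha\otimes\alpha$ and $\Lambda\otimes\alpha\eta=\Lambda$. So $\alpha$ is a character.

For every action $\rho$ we have $\rho(\Lambda\otimes\rho)=\rho(\Lambda\otimes\alpha\otimes V)$. Apply this to $\rho=\mu*\nu$, and use $\mu=\rho*\bar\nu=\rho(H\otimes\bar\nu)(\Delta\otimes V)$. For every 2-fold module and every $z:X\to H\otimes V$, we obtain
$$\langle\mu z\rangle=\langle\nu(T\otimes V)z\rangle,\qquad\text{where } T=(\alpha\otimes S)\Delta. \tag{2}$$
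Since $(\alpha\otimes H)\Delta S=(S\otimes\alpha S)\Delta$, we have $T^2=S^2\mathrm{ad}^\alpha$.

**Step 2: the effect of rotation.** Consider $i=\eta\otimes\eta\otimes L:L\to F(H,L)$. Every morphism $L\to H\otimes L$ is uniquely of the form $g\otimes L$. By Lemma 3 and (U), there is therefore a unique $g:\mathbf 1\to H$ with
$$\tau\langle i\rangle=\langle g\otimes\eta\otimes L\rangle'. \tag{3}$$
Write $g_\mu=\mu(g\otimes V)$. For every 2-fold module $V$ and every $w:X\to V$ with $X$ admissible, we claim
$$\tau\langle w\rangle=\langle g_\mu w\rangle'. \tag{4}$$
We may assume $X=L\otimes Z$. By Lemma 4(b), equation (3) gives (4) for $w=i\otimes Z$. Every other $w$ is the composite of $i\otimes Z$ with an $A_2$-linear map $A_2\otimes L\otimes Z\to V$. So (4) follows from Lemma 4(a).

**Step 3: $g$ is group-like.** Give $H\otimes L$ the trivial first action and the free second action. Lemma 4(c) and (4) give $\langle\eta\otimes L\rangle=\langle\eta\varepsilon g\otimes L\rangle$. Thus $\varepsilon g=\mathrm{id}_{\mathbf 1}$.

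Next take the free 3-fold module $A_3\otimes L$ and $w=\eta^{\otimes3}\otimes L$. By Lemma 4(d) and (4), the morphisms
$$g_{\mu_2}g_{\mu_1}w=g\otimes g\otimes\eta\otimes L,\qquad g_{\mu_1*\mu_2}w=\Delta g\otimes\eta\otimes L$$
define the same class for the action $\mu_3*(\mu_1*\mu_2)^\sigma$. This module is $\mathrm{Rot}\,F(\mathrm{Res}\,A_2,L)$. Lemma 3 and (U) give $\Delta g=g\otimes g$. Put $a=g^{-1}=Sg$.

**Step 4: the formula.** Let $z:X\to H\otimes V$ with $X$ admissible. Commutation gives $g_\mu\nu=\nu(H\otimes g_\mu)$. Apply $\tau$ to (2), using (4), and then use (2) for the commuting pair $(\nu,\mu^\sigma)$:
$$\langle g_\mu\mu z\rangle'=\langle\nu(T\otimes g_\mu)z\rangle'=\langle\mu^\sigma(T^2\otimes g_\mu)z\rangle'.$$
By the action axiom and naturality of $D$, this reads
$$\langle\mu(\ell_g\otimes V)z\rangle'=\langle\mu(r_gS^4\mathrm{ad}^\alpha\otimes V)D_{H,V}z\rangle'.$$

Given $s':X\to H\otimes W'$, take $V=F(H,W')$ and $z=(H\otimes\eta\otimes\eta\otimes W')s'$. The composite $\mu(H\otimes\eta\otimes\eta\otimes W')$ is the map $j$ of Lemma 3. Hence (U) gives
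$$(\ell_g\otimes W')s'=(r_gS^4\mathrm{ad}^\alpha\otimes W')D_{H,W'}s'. \tag{5}$$

Finally, let $s:Z\to H\otimes W$ with $Z$ centralizing $H$. Apply (5) to $s'=s\otimes L$. The hexagon axioms give
$$D_{H,W\otimes L}=\bigl((\Omega^L_H\otimes W)D_{H,W}\bigr)\otimes L.$$
The case $W=K$ of this identity shows $\Omega^L_H=(\Omega^K_H)^{-1}$. Cancel $L$, and move the automorphisms $r_g$, $\mathrm{ad}^\alpha$ and $\Omega^L_H$ to the other side. The last two commute with $S$, so the result is (A). $\square$

## 5. End of the proof of Theorem A

Statement 1 is the case $Z=H$, $W=\mathbf 1$, $s=\mathrm{id}$ of (A).

Let $P$ have a dual $P'$, with $\mathrm{coev}:\mathbf 1\to P\otimes P'$ and $\mathrm{ev}:P'\otimes P\to\mathbf 1$. The double curl $u_P$ is
$$u_P=(P\otimes\mathrm{ev})\,\Theta\,(\mathrm{coev}\otimes P),$$
where $\Theta$ is the full twist
$$\Theta=(D_{P,P'}\otimes P)D_{P\otimes P',P}=D_{P,P'\otimes P}(P\otimes D_{P',P}).$$
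These two expressions give $(u_P\otimes P')\mathrm{coev}=D_{P,P'}\mathrm{coev}$ and $\mathrm{ev}(P'\otimes u_P)=\mathrm{ev}\,D_{P',P}$, respectively. By duality and naturality,
$$D_{P,W}\,s=(u_P\otimes W)s,\qquad p\,D_{P,W}=p(u_P\otimes W) \tag{6}$$
for all $s:\mathbf 1\to P\otimes W$ and $p:P\otimes W\to\mathbf 1$. The first equation shows that $u$ is natural. Its inverse is constructed in the same way from $D^{-1}$.

For $f:P\to H$, apply (A) to $s=(f\otimes P')\mathrm{coev}$. By (6),
$$S^4fu_P=\Phi f.$$
If $H$ is dualizable, take $f=\mathrm{id}$. In $\mathrm{Ind}\,\mathcal T$, the morphisms $f$ are jointly epic. This proves statement 2. In both statements $S^4$ is invertible, hence so is $S$. $\square$

**Comparison with [BKLT].** In a rigid category, transposing $Y$ shows that the left integral of [BKLT, Proposition 3.1] is universal in our sense. Our $\alpha$ is theirs by definition.

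Their group-like $a'$ is defined by $(\lambda\otimes H)\Delta=\lambda\otimes a'$. Here $\lambda$ is a left integral on $H$ with $\lambda\Lambda$ invertible [BKLT, Theorem 3.3 and Lemma 3.5]. For $d=0$, equation (3) says
$$\Delta\Lambda=\Psi(H\otimes r_gS^2\Omega^L_H)\Delta\Lambda .$$
Applying $H\otimes\lambda$ gives $\eta=r_ga'$, so $a'=a$. Thus we recover their formula exactly.

**Comparison with [WZ].** Over a field, suppose that the trivial module is of type $\mathrm{FP}_d$. Then $\mathrm{Ext}^d_H(k,-)$ preserves direct sums. If $\mathrm{Ext}^d_H(k,H)$ is one-dimensional, any nonzero element of it is therefore universal, and Theorem A applies. Nothing is required of the other Ext groups or of the injective dimension.

## 6. Split integrals

### Three identities

Let $t:X\to H\otimes Y$ be $H$-linear, and put $t^\Delta=(\Delta\otimes Y)t$. Equation (1) for $F(H,Y)$ gives
$$(H\otimes m\otimes Y)(\Psi\otimes H\otimes Y)(H\otimes t^\Delta)=(m\otimes H\otimes Y)(S\otimes t^\Delta). \tag{7}$$

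Put $b=(H\otimes S)\Delta$. The bialgebra axiom and the formula for $Sm$ give $bm=(m\otimes m)(H\otimes\Psi_{H,H\otimes H})(b\otimes b)$. Hence
$$\begin{aligned}
&(H\otimes m)(bm\otimes H)(H\otimes\Psi)(\Delta\otimes H)\\
&\qquad=(m\otimes m)(H\otimes\Psi_{H,H\otimes H})\bigl((H\otimes m(S\otimes H)\Delta)\Delta\otimes b\bigr)\\
&\qquad=(m\otimes H)(H\otimes b).
\end{aligned}$$
Precompose with $H\otimes t'$, where $t':X'\to H$ is a left integral:
$$(H\otimes m)(bt'\otimes H)\Psi_{H,X'}=(m\otimes H)(H\otimes bt'). \tag{8}$$
Applying $\varepsilon\otimes H$ shows that **$St'$ is a right integral**. Substituting $t'$ into the first input of (7) therefore gives
$$(H\otimes m\otimes Y)(\Psi\otimes H\otimes Y)(t'\otimes t^\Delta)=St'\otimes t. \tag{9}$$

The left–right mirror images of these statements also hold, by reversing the tensor product.

### Proof of Theorem B

Choose $e$ with $e\Lambda=\mathrm{id}$, and put $\pi=\Lambda e$ and $R=m(\Lambda\otimes H)$. The main task is to prove $\pi R=R$.

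Put $b'=(S\otimes H)\Delta$ and $\gamma=b'\Gamma$. The mirror image of (8) is
$$(H\otimes m)(\gamma\otimes H)=(m\otimes H)(H\otimes\gamma)\Psi_{K',H}. \tag{10}$$
Substitute $\Gamma$ into (7) with $t=\Lambda$, and substitute $\Lambda$ into (10). This gives
$$(\Lambda\otimes\Gamma)\Psi_{K',K}=(m\otimes H)(S\Gamma\otimes\Delta\Lambda), \tag{11}$$
$$S\Gamma\otimes\Lambda=(m\otimes H)(\Lambda\otimes\gamma)\Psi_{K',K}. \tag{12}$$
By (11), $S\Gamma\otimes K$ is split monic, and hence so is $S\Gamma$. By symmetry, $S\Lambda$ is split monic. Using the right integral $S\Lambda$ in place of $\Gamma$ shows that $S^2\Lambda$ is split monic too.

For $f:X\to Y\otimes H$, put
$$\Lambda\cdot f=(Y\otimes m)(\Psi_{H,Y}\otimes H)(\Lambda\otimes f),\qquad f\cdot H=(Y\otimes m)(f\otimes H).$$
Call $f$ *good* if $(Y\otimes\pi)(\Lambda\cdot f)=\Lambda\cdot f$. Write $f\leadsto f'$ if $f'=(\chi\otimes H)(U\otimes f)\varphi$ for some object $U$ and morphisms $\chi,\varphi$. This relation is transitive and has three further properties.

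- If $f$ is good and $f\leadsto f'$, then $f'$ is good, by naturality of $\Psi$.
- If $f\leadsto f'$, then $f\cdot H\leadsto f'\cdot H$.
- If $v$ is split monic with invertible source, then $v\otimes f\leadsto f$. Indeed, take $U$ inverse to the source and apply a retraction of $v$.

By (9), $\Lambda\cdot\Delta\Lambda=S\Lambda\otimes\Lambda$, so $\Delta\Lambda$ is good. Applying $H\otimes\Delta$ to (11) and using coassociativity gives $\Delta\Lambda\leadsto\Lambda\otimes\Delta\Gamma$. Together with (10), this yields
$$\Delta\Lambda\leadsto\Delta\Gamma\leadsto\gamma\leadsto\gamma\cdot H.$$

Next, $(H\otimes b')\gamma=(\Psi^{-1}\Delta\otimes H)\gamma$. Applying $H\otimes b'$ to (12) therefore gives
$$\gamma\leadsto S\Gamma\otimes b'\Lambda\leadsto b'\Lambda .$$
Hence $\gamma\cdot H\leadsto(b'\Lambda)\cdot H$, and the latter is good. But associativity gives
$$\Lambda\cdot\bigl((b'\Lambda)\cdot H\bigr)=(\Lambda\cdot b'\Lambda)\cdot H=(S^2\Lambda\otimes\Lambda)\cdot H=S^2\Lambda\otimes R .$$
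Cancelling $S^2\Lambda$, which is split monic with invertible source, gives $\pi R=R$.

Now let $t:X\to H\otimes Y$ be $H$-linear. For $t'=\Lambda$, the left side of (9) factors through $H\otimes R\otimes Y$. It is thus fixed by $H\otimes\pi\otimes Y$. Cancelling $S\Lambda$ on the right side gives $t=(\pi\otimes Y)t$. So $t$ factors through $\Lambda\otimes Y$. The factorization is unique because $\Lambda\otimes Y$ is split monic. $\square$

## 7. Ind-completions

Let $\mathcal C=\mathrm{Ind}\,\mathcal T$. Its tensor product is exact and preserves colimits, its unit is simple, and every object is the directed union of its subobjects in $\mathcal T$.

Let $\kappa:H\otimes Y\to X$ be a left comodule map to a trivial comodule. Put $B=H\otimes Y$ and $\beta=\kappa(m\otimes Y):H\otimes B\to X$. For any left integral $\lambda'$ on $H$, the duals of (7) and (9) read
$$(H\otimes\beta)(\Psi\otimes B)(H\otimes\Delta\otimes Y)=(S\otimes\beta)(\Delta\otimes B), \tag{13}$$
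$$(\lambda'\otimes\beta)(\Psi\otimes B)(H\otimes\Delta\otimes Y)=\lambda'S\otimes\kappa. \tag{14}$$

**Lemma 5.** *Suppose that $\kappa$ is nonzero on $H\otimes Y_0$ for each nonzero subobject $Y_0\subset Y$. If $f:U\to E\otimes B$ satisfies*
$$(E\otimes\beta)(\Psi_{H,E}\otimes B)(H\otimes f)=0,$$
*then $f=0$.*

*Proof.* Let $N\subset B$ be the largest subobject such that $\beta$ vanishes on $H\otimes N$. We first show that every such $f$ lands in $E\otimes N$.

By directed unions and exactness, we may assume $U,E\in\mathcal T$. Let $f^\flat:E'\otimes U\to B$ be the transpose of $f$. By naturality of the braiding, the hypothesis gives $\beta(H\otimes f^\flat)=0$. So $f^\flat$ lands in $N$, and $f$ lands in $E\otimes N$.

It remains to show $N=0$. By associativity, $N$ is a submodule of $B$. The right side of (13) vanishes on $H\otimes N$, so the previous paragraph gives $(\Delta\otimes Y)(N)\subset H\otimes N$. Hence $N$ is stable under
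$$(m\otimes Y)(S\otimes B)(\Delta\otimes Y)=\eta\varepsilon\otimes Y.$$
Put $Y_0=(\varepsilon\otimes Y)(N)$. Then $\eta\otimes Y_0$ lands in $N$, so $\kappa$ vanishes on $H\otimes Y_0$. Thus $Y_0=0$. The counit axiom now gives $N\subset H\otimes Y_0=0$. $\square$

### Proof of Theorem C

By exactness, the epimorphism $\lambda:H\to K$ is still a left integral.

**Uniqueness.** Let $\lambda':H\to X'$ be another left integral, and put $\delta'=(\lambda'\otimes H)\Delta$. Equation (14) with $\kappa=\lambda$ says
$$(X'\otimes\lambda m)(\Psi_{H,X'}\otimes H)(H\otimes\delta')=\lambda'S\otimes\lambda. \tag{15}$$
The right side vanishes on $H\otimes\ker\lambda$. By Lemma 5 with $Y=\mathbf 1$, the map $\delta'$ vanishes on $\ker\lambda$. So does $\lambda'=(X'\otimes\varepsilon)\delta'$. Thus every left integral factors through $\lambda$.

Now take a comodule map $H\otimes Y\to X$ with $X$ trivial. Its restriction to $H\otimes Y_0$, for $Y_0\subset Y$ in $\mathcal T$, transposes to a left integral on $H$. The map therefore vanishes on $\ker\lambda\otimes Y$ and factors uniquely through $\lambda\otimes Y$. This is the required universal property.

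**Invertibility of $K$.** For any nonzero quotient $K\to K''$, the composite $H\to K''$ is a nonzero integral. By uniqueness it has the same kernel as $\lambda$. So $K$ is simple, and hence lies in $\mathcal T$.

For $\lambda'=\lambda$, write $\delta'=\delta\lambda$. The map $\delta:K\to K\otimes H$ has the retraction $K\otimes\varepsilon$. Let $Y$ be a dual of $K$, with $\mathrm{ev}:K\otimes Y\to\mathbf 1$, and take $\kappa=\mathrm{ev}(\lambda\otimes Y)$. This satisfies the hypothesis of Lemma 5, because $\lambda$ is epic.

In (15), cancel the epimorphism $H\otimes\lambda$, tensor with $Y$, and apply $K\otimes\mathrm{ev}$. We obtain
$$(K\otimes\beta)(\Psi_{H,K}\otimes B)(H\otimes\delta\otimes Y)=\lambda S\otimes\mathrm{ev}.$$
By Lemma 5, the monomorphism $\delta\otimes Y$ vanishes on $\ker(\mathrm{ev})$. So $\mathrm{ev}$ is a nonzero monomorphism into the simple object $\mathbf 1$, hence an isomorphism. Thus $K$ is invertible, and $\lambda$ is a universal integral on $H$.

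**The formula.** Keep this $\beta$. Put $W=Y\otimes H$ and $p=\beta\Psi_{B,H}:H\otimes W\to\mathbf 1$. Restricting to subobjects of $H$ in $\mathcal T$ and using (6) gives $pD_{H,W}=p(u_H\otimes W)$.

Put $f=u_HS^4-\Phi$. Then (A$'$) says $p(f\otimes W)=0$, that is, $\beta(H\otimes f\otimes Y)=0$. Lemma 5 gives $f\otimes Y=0$, so $f=0$. By naturality $u_H$ commutes with $S$. Hence $S^4u_H=\Phi$, and $S$ is invertible. $\square$

### Proof of Theorem D

The functor Inv is right adjoint to the exact functor that regards an object as a trivial module. So it preserves injectives.

Choose injective resolutions $H\to I$ and $H\otimes Y\to I_Y$, and a comparison map $I\otimes Y\to I_Y$. Put $J=\mathrm{Inv}(I)$ and $J_Y=\mathrm{Inv}(I_Y)$. The induced map $J\otimes Y\to J_Y$ gives natural maps
$$\mathcal H^i(H)\otimes Y\to\mathcal H^i(H\otimes Y). \tag{16}$$
For $Y\in\mathcal T$, the functor $-\otimes Y$ has an exact left adjoint, given by tensoring with a dual. It therefore preserves injectives and commutes with Inv, so (16) is invertible. Taking filtered colimits shows that (16) is invertible for all $Y$ when $i\le d$.

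Let $J^{\le d}$ be the canonical truncation. Define $\Lambda\in\mathrm{Ext}^d_H(K,H)$ in the derived category of modules by
$$K[-d]\simeq J^{\le d}\to I\simeq H.$$
By (16), $J^{\le d}\otimes Y\to J_Y^{\le d}$ is a quasi-isomorphism. Since $J_Y$ is a bounded below complex of injectives,
$$\mathrm{Ext}^d_H(X,H\otimes Y)=\mathrm H^d\,\mathcal C(X,J_Y)=\mathrm{Hom}_{\mathbf D(\mathcal C)}(X[-d],J_Y^{\le d})=\mathcal C(X,K\otimes Y).$$
By construction, this bijection sends $f\in\mathcal C(X,K\otimes Y)$ to $(\Lambda\otimes Y)f$. So $\Lambda$ is universal, and Theorem A applies.

Finally, suppose that all modules $H\otimes P$, $P\in\mathcal T$, are noetherian. The module category is then locally noetherian, so filtered colimits of injectives are injective. The trivial modules $P\in\mathcal T$ are noetherian, hence finitely presented, so Inv preserves filtered colimits. Consequently all $\mathcal H^i$ do. $\square$

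### Proof of Corollary E

For each maximal ideal $\mathfrak m$, the Hopf algebra $H/\mathfrak mH$ has a nonzero integral on it. Its antipode is bijective by Theorem C. Thus $\lambda S$ is surjective modulo every $\mathfrak m$. Since $K$ is finitely generated, $\lambda S$ is surjective.

By the dual of (8), $\lambda S$ is a right integral. Both $\lambda$ and $\lambda S$ split, because $K$ is projective. Now apply Theorem B and statement 1 of Theorem A in the opposite of the symmetric category of modules. $\square$

## 8. An application

**Corollary F.** *Let $H=\bigoplus_{n\ge0}H_n$ be a graded Hopf algebra with $H_0=\mathbf 1$. Suppose it satisfies the hypotheses of Theorem C or D in the category of $\mathbb Z$-graded objects of $\mathrm{Ind}\,\mathcal T$. Then $u_{H_1}=\Omega^K_{H_1}$. In particular, if $\mathcal T$ is ribbon and has no nontrivial invertible objects, then $\theta_{H_1}^2=\mathrm{id}$.*

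*Proof.* The morphisms $a$ and $\alpha$ preserve degrees, so $a=\eta$ and $\alpha=\varepsilon$. On $H_1$ we have $S=-\mathrm{id}$. Restrict $S^4u_H=\Omega^K_H$ to $H_1$. In the last case $K$ is a degree shift of $\mathbf 1$, so $\Omega^K=\mathrm{id}$. $\square$

For instance, in the Fibonacci category the nontrivial simple object has $\theta^2\ne1$. It cannot occur in degree one of any such Hopf algebra.

**Example.** Take $\mathbb Z$-graded vector spaces with braiding $q^{ij}$, where $q$ is not a root of unity. Let $H=k[x]$, with $x$ primitive of degree one. There is no nonzero ordinary integral in or on $H$.

The resolution $0\to H\otimes kx\to H\to k\to0$ shows that Theorem D applies with $d=1$ and $K$ of degree $-1$. On $x^n$, the maps $S^4$, $u_H$ and $\Omega^K_H$ act by $q^{2n(n-1)}$, $q^{-2n^2}$ and $q^{-2n}$, in agreement with the theorem. So the twist and the monodromy are both needed in positive degree.
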